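\documentclass[a4paper,reqno,oneside]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sD}{\mathsf{D}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Cyl}{\mathsf{Cyl}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Var}{Var}

\title[Bound states in relativistic quantum waveguides]{Bound states in relativistic quantum waveguides\\ of arbitrary mass and width}
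\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirac operator with infinite mass boundary conditions in a tube about an unbounded curve whose curvature is bounded and vanishes at infinity. For planar strips, and for round tubes in any dimension, we prove that bound states exist as soon as the curve is not a line, for every mass $m\geq0$ and every admissible width. In contrast with the Dirichlet Laplacian, this fails for general cross-sections: we construct a bent, untwisted tube in $\R^3$ which does not bind a massless particle. We also obtain the thin width asymptotics uniformly in the mass, and the rate of the non-relativistic limit.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Motivations and state of the art}
Bending a waveguide traps a non-relativistic quantum particle. The Dirichlet Laplacian in a curved, asymptotically straight strip has an eigenvalue below its essential spectrum. Exner and \v{S}eba \cite{ES} found this for thin strips. Goldstone and Jaffe \cite{GJ} removed the restriction on the width (see also \cite{DE}), and Chenaud, Duclos, Freitas and Krej\v{c}i\v{r}\'ik \cite{CDFK} treated untwisted tubes of any cross-section.

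The relativistic problem, for the Dirac operator with infinite mass boundary conditions, was introduced by Borrelli, Briet, Krej\v{c}i\v{r}\'ik and Ourmi\`eres-Bonafos \cite{BBKO}. For a planar strip of width $2\eps$ they located the essential spectrum, studied the limits $\eps\to0$ and $m\to+\infty$, and found bound states for large masses. They asked whether bound states exist regardless of the mass, and which effective operators appear when the two limits are combined.

Borrelli, Kerraoui and Ourmi\`eres-Bonafos \cite{BKO} then showed that, for a $C^4$ curve of curvature $\kappa$ and a fixed mass, the eigenvalues of a thin strip are governed by $-\frac{d^2}{ds^2}-\frac{\kappa^2}{\pi^2}$. Hence bound states exist for small $\eps$. Kerraoui \cite{Ker} dealt with thin loops, and Le Treust, Ourmi\`eres-Bonafos and Raymond \cite{LOR} gave a microlocal proof of both results. For zigzag boundary conditions the problem reduces to the Dirichlet Laplacian \cite{EH}. For infinite mass conditions, all the existence results known to us need a large mass or a small width.

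This paper answers both questions of \cite{BBKO}. We prove the relativistic analogue of the theorem of Goldstone and Jaffe, for strips and round tubes. We then show that the analogue of the theorem of \cite{CDFK} is false.

\subsection{Geometrical setting and standing hypotheses}
Let $n\geq1$ and let $\gamma:\R\to\R^{n+1}$ be a unit-speed curve with Lipschitz tangent $e_0=\gamma'$. Solving $e_j'=-(e_j\cdot\gamma'')e_0$, we complete $e_0$ to an orthonormal frame such that
\[
e_0'=\sum_{j=1}^n\kappa_je_j,\qquad e_j'=-\kappa_je_0\quad(1\leq j\leq n).
\]
We take $e_0(0),\dots,e_n(0)$ as coordinate axes. The length of $\kappa=(\kappa_1,\dots,\kappa_n)$ is the curvature. Given a bounded Lipschitz domain $\omega\subset\R^n$, the untwisted waveguide of cross-section $\omega$ is
\[
\Omega:=\Phi(\Cyl),\qquad \Cyl:=\R\times\omega,\qquad \Phi(s,t):=\gamma(s)+\sum_{j=1}^nt_je_j(s).
\]
We put $\eps:=\sup_{t\in\omega}|t|$ and $K:=\|\kappa\|_{L^\infty}$. The waveguide is \emph{round} if $\omega=B_\eps:=\{|t|<\eps\}$. For $n=1$, round waveguides are the strips of \cite{BBKO}.

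Let $\alpha_0,\dots,\alpha_n,\beta$ be anticommuting Hermitian unitary $N\times N$ matrices. For $m\geq0$ we consider
\[
\cD:=-i\alpha\cdot\nabla+m\beta,\qquad
\dom\cD:=\{\psi\in H^1(\Omega,\C^N):\ -i\beta(\alpha\cdot\nu)\psi=\psi\text{ on }\partial\Omega\},
\]
where $\nu$ is the outer normal and traces are taken through $\Phi$. The operator of \cite{BBKO} corresponds to $n=1$, $N=2$, and the MIT bag operator to $n=2$, $N=4$. The transverse operator $\cT$ is defined in the same way on $\omega$, with the matrices $\alpha_1,\dots,\alpha_n,\beta$. We always assume:
\begin{enumerate}[label=(\Alph*)]
\item\label{A} $\kappa(s)\to0$ as $|s|\to\infty$;
\item\label{B} $\eps K<1$ and $\Phi$ is injective;
\item\label{C} $\cT$ is self-adjoint.
\end{enumerate}
Hypothesis \ref{C} holds whenever $\partial\omega$ is smooth \cite{BB,MOP}, in particular for round waveguides. It implies that $\cT$ has compact resolvent, and we set
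\[
\Lambda:=\min\Sp(|\cT|).
\]

\subsection{Main results}
We begin with the essential spectrum.

\begin{thm}\label{thm:ess}
The operator $\cD$ is self-adjoint, has no spectrum in $[-m,m]$, and
\[
\Sp_{\rm ess}(\cD)=(-\infty,-\Lambda]\cup[\Lambda,+\infty).
\]
If $\kappa=0$, there is no other spectrum.
\end{thm}

For strips, self-adjointness and the essential spectrum were obtained in \cite[Thm.~2]{BBKO} for $C^3$ curves with $\kappa'$ bounded and $\eps K<\frac12$.

\subsubsection{Existence of bound states}
The next theorem is our main result.

\begin{thm}[Bound states for all masses and widths]\label{thm:main}
Let the waveguide be round, and suppose that $\gamma$ is not a straight line. Then, for every $m\geq0$, the operator $\cD$ has at least $N/2$ eigenvalues, counted with multiplicity, in each of the intervals $(-\Lambda,-m)$ and $(m,\Lambda)$.

More precisely, take a bounded interval $I$ and $b\in H^1_0(I,\R^n)$ with $\int_I\kappa\cdot b\neq0$. Then $N/2$ eigenvalues $\lambda$ of each sign satisfy
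\begin{equation}\label{eq:binding}
\Lambda^2-\lambda^2\ \geq\ \frac{\eta^2}{1+|I|\eta+2\eps^2\eta^2},\qquad
\eta:=\frac{\theta_0^2(1-\eps K)^2}{8}\,\frac{\big(\int_I\kappa\cdot b\big)^2}{\int_I(|b|^2+\eps^2|b'|^2)}.
\end{equation}
Here $\theta_0>0$ depends only on $n$, and $\theta_0=\frac2{\pi+2}$ for $n=1$.
\end{thm}

The lower bound in \eqref{eq:binding} does not depend on $m$. The existence proofs in \cite{BBKO,BKO} use trial functions for $\cD^2$. We instead eliminate half of the spinor, as in the min-max principle of \cite{DES}. On bounded planar domains the resulting form was introduced by Antunes, Benguria, Lotoreichik and Ourmi\`eres-Bonafos \cite{ABLO} and developed in \cite{DMS,Dur}. On real multiples of a constant spinor it is the form of a Robin Laplacian. The key observation is that, for a round waveguide, this Robin Laplacian has exactly the threshold of the Dirac problem. The trial functions of \cite{GJ} can then be used. Bound states of curved Robin strips were found by J\'ilek \cite{Jil}.

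The roundness assumption cannot be removed.

\begin{thm}[A bent tube which does not bind]\label{thm:counter}
Let $n=2$ and $N=4$. There exist a bounded $C^{1,1}$ domain $\omega\subset\R^2$ and a planar curve with non-zero, compactly supported, Lipschitz curvature such that \ref{A}--\ref{C} hold and
\[
\Sp_{\rm dis}(\cD)=\emptyset\ \text{ for } m=0,\qquad \Sp_{\rm dis}(\cD)\neq\emptyset\ \text{ for all large } m.
\]
\end{thm}

Thus, in space, the existence of bound states can depend on the mass. Our cross-section is a thin meandering ring. We do not know whether it can be chosen convex, or even simply connected.

\subsubsection{Thin waveguide and large mass regimes}
We write $\mu_j(H)$ for the $j$-th min-max value of a self-adjoint operator $H$ which is bounded from below.

\begin{thm}[Thin width limit, uniformly in the mass]\label{thm:thin}
Fix $\gamma$ and let $\omega=B_\eps$. Let $\rho\in(0,1)$ be the function of $n$ and $m\eps$ defined in \eqref{eq:rho}, and let
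\[
H_\rho:=-\frac{d^2}{ds^2}-\frac{\rho^2}{4}|\kappa|^2\quad\text{in }L^2(\R,\C^N).
\]
Then
\[
\sup_{m\geq0}\ \sup_{j\geq1}\ \big|\mu_j(\cD^2)-\Lambda^2-\mu_j(H_\rho)\big|\longrightarrow0\qquad\text{as }\eps\to0.
\]
If $\kappa$ is Lipschitz, the left-hand side is $\mathcal O(\eps)$.
\end{thm}

For strips, \eqref{eq:rho} gives
\[
\rho=\frac{\Lambda(1+2m\eps)}{m+2\eps\Lambda^2}.
\]
This equals $2/\pi$ for $m=0$ and tends to $1$ as $m\eps\to+\infty$. The effective potential therefore interpolates between the potential $-\kappa^2/\pi^2$ of \cite{BKO} and the non-relativistic potential $-\kappa^2/4$.

Finally, let $\cL$ be the Dirichlet Laplacian in $L^2(\Omega,\C^N)$.

\begin{thm}[Large mass limit]\label{thm:mass}
For a fixed round waveguide there is $C>0$ such that, for all large $m$ and all $j\geq1$,
\[
0\leq\mu_j(\cL)-\big(\mu_j(\cD^2)-m^2\big)\leq\frac Cm.
\]
As a bound uniform in $j$, the order $1/m$ is optimal.
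\end{thm}

In \cite[Thm.~9]{BBKO} the convergence is proved without a rate, for planar $C^4$ curves with $\kappa'$ and $\kappa''$ vanishing at infinity. For bounded domains see \cite{ALTR}.

\subsection{Outline of the paper}
Section~\ref{sec:straight} concerns the transverse operator and the straight tube. In Section~\ref{sec:first} we straighten the waveguide and prove Theorem~\ref{thm:ess}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:bound}, and Theorems~\ref{thm:thin} and~\ref{thm:mass} in Sections~\ref{sec:thin} and~\ref{sec:mass}. Theorem~\ref{thm:counter} comes last, in Section~\ref{sec:counter}, because its proof applies the thin width estimates to the cross-section.

\section{Straight waveguides}\label{sec:straight}

\subsection{Integration by parts}
In this paragraph $(O,\cA)$ stands for either $(\Omega,\cD)$ or $(\omega,\cT)$. We write $\sD:=-i\alpha\cdot\nabla$ and $P_\pm:=\frac12(1\pm\beta)$, and the subscript $\partial$ refers to $L^2(\partial O)$. Both $P_\pm$ have rank $N/2$. For $\lambda>0$ define
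\[
\fs_\lambda(u):=\|\sD u\|^2+(\lambda+m)\|u\|_\partial^2-(\lambda^2-m^2)\|u\|^2,\qquad u\in H^1(O,P_+\C^N).
\]

\begin{lem}\label{lem:green}
Let $\psi\in\dom\cA$.
\begin{enumerate}[label=(\roman*)]
\item We have
\begin{align}
\Re\langle\cA\psi,\beta\psi\rangle&=m\|\psi\|^2+\tfrac12\|\psi\|_\partial^2,\label{eq:beta}\\
\|\cA\psi\|^2&=\|\sD\psi\|^2+m\|\psi\|_\partial^2+m^2\|\psi\|^2.\label{eq:square}
\end{align}
\item $\cA$ has no eigenvalue in $[-m,m]$.
\item Suppose that $f:=(\cA-\lambda)\psi$ satisfies $P_-f=0$, and put $u:=P_+\psi$. Then $\sD u=(\lambda+m)P_-\psi$, and $\fs_\lambda(u,\phi)=(\lambda+m)\langle f,\phi\rangle$ for all $\phi\in H^1(O,P_+\C^N)$.
\item The form $\fs_\lambda$ is closable.
\end{enumerate}
\end{lem}

\begin{proof}
For $\psi,\phi\in H^1$, Green's formula reads
\begin{equation}\label{eq:green}
\langle\sD\psi,\phi\rangle=\langle\psi,\sD\phi\rangle+\langle-i(\alpha\cdot\nu)\psi,\phi\rangle_\partial.
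\end{equation}
If $\psi\in\dom\cA$, the last term is $\langle\beta\psi,\phi\rangle_\partial$. Since $\sD\beta=-\beta\sD$, the choice $\phi=\beta\psi$ gives $2\Re\langle\sD\psi,\beta\psi\rangle=\|\psi\|_\partial^2$, and (i) follows.

If $\cA\psi=\lambda\psi$ with $|\lambda|\leq m$, then $\psi$ has zero trace by \eqref{eq:beta}. Its extension by zero solves the free Dirac equation in the whole space, so it vanishes. This is (ii).

The first claim of (iii) is the equation $P_-f=0$. Moreover, \eqref{eq:green} gives
\[
\langle f,\phi\rangle=\langle P_-\psi,\sD\phi\rangle+\langle u,\phi\rangle_\partial+(m-\lambda)\langle u,\phi\rangle,
\]
and we multiply by $\lambda+m$.

For (iv), let $u_l\to0$ and $\sD u_l\to v$ in $L^2(O)$, and $u_l\to g$ in $L^2(\partial O)$. By \eqref{eq:green}, $\langle v,\phi\rangle=\langle-i(\alpha\cdot\nu)g,\phi\rangle_\partial$ for all $\phi\in H^1$. Hence $v=0$, and then $g=0$.
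\end{proof}

Replacing $(\alpha,\beta)$ by $(-\alpha,-\beta)$ preserves the boundary condition and turns $\cA$ into $-\cA$. Statements about negative eigenvalues thus follow from those about positive ones.

\subsection{The transverse Dirac operator}
We shall use the non-negative form
\[
\tau(\phi):=\|\cT\phi\|^2-\Lambda^2\|\phi\|^2,\qquad\phi\in\dom\cT.
\]
By \eqref{eq:square}, the form of $\cT^2-m^2$ increases to the Dirichlet form on $H^1_0(\omega,\C^N)$ as $m\to+\infty$. The resolvents are compact, so monotone convergence \cite{Sim} gives, for each $j$,
\begin{equation}\label{eq:monotone}
\mu_j(\cT^2)-m^2\longrightarrow\mu_j(-\Delta^\omega_{\rm Dir}\otimes 1_{\C^N})\qquad(m\to+\infty).
\end{equation}

In the rest of this paragraph $\omega=B_\eps$. Let $j_1<j_2<\dots$ be the positive zeros of the Bessel function $J_{n/2-1}$, and let $\cJ(r):=\prod_l(1-r^2/j_l^2)$. Then $\cJ(|t|)$ is the regular radial solution of $-\Delta v=v$, and $\cJ=\cos$ for $n=1$. The function $-\cJ'/\cJ$ increases from $0$ to $+\infty$ on $(0,j_1)$. Hence the equation
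\begin{equation}\label{eq:k}
-\frac{\cJ'(k\eps)}{\cJ(k\eps)}=\frac{m+\sqrt{m^2+k^2}}{k}
\end{equation}
has a unique solution $k\in(0,j_1/\eps)$, and $k\eps$ is an increasing function of $m\eps$. Set
\[
\chi(t):=\cJ(k|t|),\qquad a:=m+\sqrt{m^2+k^2}.
\]
The function $\chi$ is positive and radially decreasing, $-\Delta\chi=k^2\chi$, and $\partial_\nu\chi=-a\chi$ on $\partial B_\eps$. Define
\begin{equation}\label{eq:rho}
y:=\frac{\|\nabla\chi\|^2}{a^2\|\chi\|^2+\|\nabla\chi\|^2},\qquad\rho:=1-\frac{2y}n.
\end{equation}
Since $\|\nabla\chi\|<k\|\chi\|\leq a\|\chi\|$, we have $0<y<\frac12$. Finally, let $\Psi:\C^N\to L^2(B_\eps,\C^N)$ be given by
\[
\Psi\xi:=\frac{a\chi\xi-i(\alpha\cdot\nabla\chi)\beta\xi}{(a^2\|\chi\|^2+\|\nabla\chi\|^2)^{1/2}}.
\]

\begin{prop}\label{prop:ball}
Let $\omega=B_\eps$.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda=\sqrt{m^2+k^2}$, and $\Psi$ is an isometry onto $\ker(\cT^2-\Lambda^2)$.
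\item There is $g>0$, independent of $m$ and $\eps$, such that $\tau(\phi)\geq g\eps^{-2}\|(1-\Psi\Psi^*)\phi\|^2$.
\item For every constant matrix $M$ commuting with $\beta$,
\[
\Psi^*M\Psi=(1-y)M+\frac yn\sum_{j=1}^n\alpha_jM\alpha_j.
\]
\end{enumerate}
\end{prop}

\begin{proof}
Point (iii) follows from $\int\chi\nabla\chi=0$ and $\int\partial_i\chi\,\partial_j\chi=\delta_{ij}\|\nabla\chi\|^2/n$. With $M=1$, it shows that $\Psi$ is an isometry. Put $\lambda_0:=\sqrt{m^2+k^2}$, so that $k^2=a(\lambda_0-m)$. If $\beta\xi=\pm\xi$, substitution shows that $\Psi\xi\in\dom\cT$ and $\cT\Psi\xi=\pm\lambda_0\Psi\xi$.

We claim that $\fs_{\lambda_0}(u)\geq0$, with equality only if $w:=u/\chi$ is constant. The equation for $\chi$ gives
\begin{equation}\label{eq:chi}
\int_{B_\eps}\nabla\chi\cdot\nabla(\chi|w|^2)=k^2\|u\|^2-a\|u\|_\partial^2.
\end{equation}
For $n=1$ we have $|\sD u|=|u'|$, so that $\fs_{\lambda_0}(u)=\int\chi^2|w'|^2$.

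For $n\geq2$, let $r=|t|$ and $\mathsf L:=-\sum_{i<j}\alpha_i\alpha_j(t_i\partial_j-t_j\partial_i)$. Then $(\alpha\cdot t)(\alpha\cdot\nabla)=r\partial_r-\mathsf L$, whence $|\sD u|=|\partial_ru-r^{-1}\mathsf Lu|$. On the unit sphere, $\mathsf L$ is symmetric and commutes with $\beta$ and with the Laplacian. Choose an orthonormal basis of $P_+\C^N$-valued spherical harmonics $Y$ with $\mathsf LY=\ell Y$, where $\ell=\ell(Y)\in\R$. The form $\fs_{\lambda_0}$ is diagonal in this basis, so we may suppose that $u=u_Y(r)Y$. Green's formula gives $\|\sD u\|^2=\|\nabla u\|^2-\ell\eps^{-1}\|u\|_\partial^2$, first for polynomials and then by density. Together with \eqref{eq:chi}, these two expressions for $\|\sD u\|^2$ yield
\[
\fs_{\lambda_0}(u)=\int\chi^2|\nabla w|^2-\frac\ell\eps\|u\|_\partial^2
=\int\chi^2|\sD w|^2+2\ell\int\frac{\chi|\nabla\chi|}{r}|w|^2.
\]
The first formula proves the claim if $\ell\leq0$, and the second if $\ell>0$.

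Now let $\phi$ be an eigenfunction of $\cT$ with eigenvalue $\lambda\in(m,\lambda_0]$. By Lemma~\ref{lem:green}(iii), $u=P_+\phi$ determines $\phi$, and $\fs_\lambda(u)=0$. The function $\lambda\mapsto\fs_\lambda(u)/(\lambda+m)$ is strictly decreasing. The claim therefore forces $\lambda=\lambda_0$ and $u=\chi\xi$. This proves (i).

For (ii) we may scale to $\eps=1$. The gap $\mu_{N+1}(\cT^2)-\mu_N(\cT^2)$ is continuous in $m$ and positive by (i). By \eqref{eq:monotone} it has a positive limit as $m\to+\infty$, because the first eigenvalue of the scalar Dirichlet Laplacian is simple.
\end{proof}

\subsection{The Dirac operator in the straight tube}\label{sec:tube}
Let $\omega$ be general again. Consider $L_0:=-i\alpha_0\partial_s+\cT$ on the space $\mathfrak D$ of functions in $H^1(\Cyl,\C^N)$ which satisfy the boundary condition. The matrix $\alpha_0$ preserves $\dom\cT$ and anticommutes with $\cT$. After a Fourier transform in $s$, the fibres of $L_0$ are the self-adjoint operators $p\alpha_0+\cT$. It follows that
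\begin{equation}\label{eq:orth}
\Re\langle-i\alpha_0\partial_s\psi,\cT\psi\rangle=0,\qquad\|L_0\psi\|^2=\|\partial_s\psi\|^2+\|\cT\psi\|^2,
\end{equation}
and that $L_0$ is self-adjoint on $\mathfrak D$. If $\cT\phi=\lambda\phi$ with $\lambda>0$, the fibre has the eigenvalues $\pm\sqrt{p^2+\lambda^2}$ on the span of $\phi$ and $\alpha_0\phi$. Hence
\begin{equation}\label{eq:spL0}
\Sp(L_0)=(-\infty,-\Lambda]\cup[\Lambda,+\infty).
\end{equation}

\section{First properties in curved waveguides}\label{sec:first}

\subsection{Straightening the waveguide}
The Jacobian of $\Phi$ is $h:=1-\kappa(s)\cdot t\geq1-\eps K$. Set
\[
A(s):=\tfrac12(\alpha\cdot\kappa(s))\alpha_0,\qquad\text{so that}\qquad A^*=-A,\quad A^*A=\tfrac14|\kappa|^2.
\]
We rotate the spinor with the frame, as in \cite[Prop.~3]{BBKO}. However, we keep the weight $h$, so that $\kappa$ is never differentiated.

\begin{prop}\label{prop:equiv}
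The operator $\cD$ is unitarily equivalent to
\[
\cE:=-ih^{-1}\alpha_0\partial_s+h^{-1/2}\cT h^{1/2},\qquad\dom\cE=\mathfrak D,
\]
acting in $L^2(\Cyl,h\,ds\,dt)$. If $\|\cdot\|_h$ is the norm of this space, the form $\fq(\psi):=\|\cE\psi\|_h^2-\Lambda^2\|\psi\|_h^2$ is given by
\begin{equation}\label{eq:q}
\fq(\psi)=\int_\Cyl\frac{|\partial_s\psi|^2+2\Re\langle\partial_s\psi,A\psi\rangle}{h}\,ds\,dt+\int_\R\tau(h^{1/2}\psi)\,ds.
\end{equation}
\end{prop}

\begin{proof}
Let $U'=UA$ and $U(0)=1$. Then $U$ is unitary and Lipschitz, and it commutes with $\beta$. We have $[A,\alpha_0]=\alpha\cdot\kappa$ and $[A,\alpha_j]=-\kappa_j\alpha_0$ for $j\geq1$. So the matrices $U\alpha_jU^*$ solve the frame equations, and $U\alpha_jU^*=\alpha\cdot e_j$ for all $j$. The unitary map $u\mapsto U^*(u\circ\Phi)$ therefore sends $\dom\cD$ onto $\mathfrak D$, and $\cD$ to $-ih^{-1}\alpha_0(\partial_s+A)+\cT$. This operator is $\cE$, because
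\begin{equation}\label{eq:conj}
h^{-1/2}\cT h^{1/2}=\cT+\frac{i\,\alpha\cdot\kappa}{2h}=\cT-ih^{-1}\alpha_0A.
\end{equation}
To get \eqref{eq:q}, expand $\|\cE\psi\|_h^2$ and compute the cross term with \eqref{eq:conj} and \eqref{eq:orth}.
\end{proof}

\subsection{Self-adjointness and essential spectrum}

\begin{proof}[Proof of Theorem~\ref{thm:ess}]
In the unweighted space $L^2(\Cyl,\C^N)$, consider the symmetric operator
\[
L:=h\cE=L_0-(\kappa\cdot t)\cT+\tfrac i2\alpha\cdot\kappa=L_0-\tfrac12\big((\kappa\cdot t)\cT+\cT(\kappa\cdot t)\big).
\]
By \eqref{eq:orth}, $\|(L-L_0)\psi\|\leq\eps K\|L_0\psi\|+\frac K2\|\psi\|$. Since $\eps K<1$, the Kato--Rellich theorem shows that $L$ is self-adjoint on $\mathfrak D$. Hence $\cE=h^{-1}L$ is self-adjoint in the weighted space.

Let $\lambda\in\R$. The operator $\cE-\lambda$ is Fredholm if and only if $L-\lambda h$ is. We have $(L-\lambda h)-(L_0-\lambda)=\sum_j\kappa_jY_j$ with bounded operators $Y_j:H^1\to L^2$. By \ref{A} and Rellich's theorem, multiplication by $\kappa_j$ is compact from $H^1$ to $L^2$. Taking adjoints, we see that $(L-\lambda h-i)^{-1}\kappa_j$ is compact. Thus $L-\lambda h$ and $L_0-\lambda$ have a compact resolvent difference. By Weyl's theorem, $\lambda\in\Sp_{\rm ess}(\cE)$ if and only if $\lambda\in\Sp_{\rm ess}(L_0)$. We conclude with \eqref{eq:spL0} and Lemma~\ref{lem:green}(ii), which also gives $\Lambda>m$.
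\end{proof}

\section{Existence of bound states}\label{sec:bound}

In this section $\fs_\lambda$ is the form on $\Omega$.

\subsection{Two lemmata}
The first lemma is the part of the variational principle of \cite{ABLO,DMS} that we need. Its proof uses neither compactness nor a restriction on the dimension.

\begin{lem}\label{lem:count}
Let $\lambda\in(0,\Lambda)\setminus\Sp(\cD)$. If $\fs_\lambda$ is negative definite on a subspace of dimension $j$, then $\cD$ has at least $j$ eigenvalues in $(m,\lambda)$.
\end{lem}

\begin{proof}
Let $Q$ be the self-adjoint operator in $L^2(\Omega,P_+\C^N)$ associated with the closure of $\fs_\lambda$. By Lemma~\ref{lem:green}(iii),
\[
QP_+(\cD-\lambda)^{-1}f=(\lambda+m)f\qquad\text{for all }f\in L^2(\Omega,P_+\C^N).
\]
So $Q$ is onto, and hence injective. For $u\in\dom Q$ and $f:=(\lambda+m)^{-1}Qu$, it follows that
\[
\langle Qu,u\rangle=(\lambda+m)\langle f,(\cD-\lambda)^{-1}f\rangle.
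\]
As $\dom Q$ is a form core, this quantity is negative definite on a $j$-dimensional subspace of $\dom Q$.

Suppose that $\cD$ has fewer than $j$ eigenvalues in $[0,\lambda]$. Then the subspace contains $u\neq0$ such that $f$ is orthogonal to the corresponding eigenfunctions. For $x\notin[0,\lambda]$ we have $(x-\lambda)^{-1}>x^{-1}$. Put $\psi:=\cD^{-1}f$. The spectral theorem, the relation $\beta f=f$ and \eqref{eq:beta} give
\[
0>\langle f,(\cD-\lambda)^{-1}f\rangle\geq\langle f,\cD^{-1}f\rangle=\langle\cD\psi,\beta\psi\rangle\geq0,
\]
a contradiction. By Theorem~\ref{thm:ess}, the $j$ eigenvalues lie in $(m,\lambda)$.
\end{proof}

The second lemma is a ground state representation for the Laplacian.

\begin{lem}\label{lem:gsr}
Let $\chi_*\in C^1(\overline\omega)$ be real, with $-\Delta\chi_*=k_*^2\chi_*$. Assume that either $\partial_\nu\chi_*=-a_*\chi_*$ or $\chi_*=0$ on $\partial\omega$. If $w\in H^1(\Cyl)$ and $u\circ\Phi=\chi_*w$, then
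\[
\|\nabla u\|^2+a_*\|u\|_\partial^2-k_*^2\|u\|^2=\int_\Cyl\chi_*^2\big(h^{-1}|\partial_sw|^2+h|\nabla_tw|^2\big)+\frac12\int_\Cyl\kappa\cdot\nabla(\chi_*^2)\,|w|^2.
\]
\end{lem}

\begin{proof}
The metric is $h^2ds^2+dt^2$, and the volume and boundary measures both carry the factor $h$. Write $|\nabla_t(\chi_*w)|^2=\chi_*^2|\nabla_tw|^2+\nabla\chi_*\cdot\nabla_t(\chi_*|w|^2)$. Then integrate the last term by parts in $t$, using $-\operatorname{div}_t(h\nabla\chi_*)=k_*^2h\chi_*+\kappa\cdot\nabla\chi_*$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}
Since $\kappa\neq0$, a pair $(I,b)$ as in the statement exists. It suffices to prove \eqref{eq:binding} for positive eigenvalues.

\smallskip
\noindent\textbf{Step 1.} Let $u\in H^1(\Omega)$ be real-valued, and let $\xi\in P_+\C^N$ be a constant unit vector. We stress that $\xi$ is not rotated with the frame. As $\nabla u$ is real, $|\sD(u\xi)|=|\nabla u|$. By Proposition~\ref{prop:ball}(i), $\Lambda+m=a$ and $\Lambda^2-m^2=k^2$. Hence
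\[
\fs_\Lambda(u\xi)=\|\nabla u\|^2+a\|u\|_\partial^2-k^2\|u\|^2,
\]
and Lemma~\ref{lem:gsr} applies with $\chi_*=\chi$.

\smallskip
\noindent\textbf{Step 2.} By the divergence theorem,
\begin{equation}\label{eq:theta}
\int_{B_\eps}t_i\,\partial_j(\chi^2)=-\theta\|\chi\|^2\delta_{ij},\qquad\theta:=1-\frac{|B_\eps|\,\cJ(k\eps)^2}{\|\chi\|^2}>0.
\end{equation}
For $r<\eps$, the ratio $\cJ(kr)/\cJ(k\eps)=\prod_l\frac{j_l^2-k^2r^2}{j_l^2-k^2\eps^2}$ increases with $k$. So $\theta$ increases with $m$, and we let $\theta_0$ be its value at $m=0$. For $n=1$ and $m=0$ we have $k\eps=\pi/4$, which gives $\theta_0=2/(\pi+2)$.

\smallskip
\noindent\textbf{Step 3.} Put $c:=1-\eps K$. Multiplying $b$ by a non-zero constant does not change $\eta$, so we may assume that
\[
\int_I(|b|^2+\eps^2|b'|^2)=2\eta,\qquad\theta_0\int_I\kappa\cdot b=\frac{4\eta}c.
\]
Extend $b$ by zero, and let $\varphi(s):=e^{-\eta\dist(s,I)}$. Then $\|\varphi'\|^2=\eta$ and $\|\varphi\|^2=|I|+\eta^{-1}$. Our trial function is
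\[
u\circ\Phi=\chi(t)\big(\varphi(s)+t\cdot b(s)\big).
\]
Terms which are odd in $t$ integrate to zero. Lemma~\ref{lem:gsr} and \eqref{eq:theta} thus give
\begin{align*}
\frac{\fs_\Lambda(u\xi)}{\|\chi\|^2}&\leq\frac{\|\varphi'\|^2+\eps^2\|b'\|^2}{c}+\|b\|^2-\theta\int_I\kappa\cdot b\ \leq\ \frac{3\eta}c-\frac{4\eta}c=-\frac\eta c,\\
\frac{\|u\|^2}{\|\chi\|^2}&\leq(1+\eps K)\big(|I|+\eta^{-1}+2\eps^2\eta\big).
\end{align*}
Since $c(1+\eps K)\leq1$, we obtain $\fs_\Lambda(u\xi)\leq-E\|u\|^2$, where $E:=\eta^2/(1+|I|\eta+2\eps^2\eta^2)$.

\smallskip
\noindent\textbf{Step 4.} Let $\lambda\in(0,\Lambda)\setminus\Sp(\cD)$ satisfy $\Lambda^2-\lambda^2<E$. Then
\[
\fs_\lambda(u\xi)\leq\fs_\Lambda(u\xi)+(\Lambda^2-\lambda^2)\|u\|^2<0
\]
for every unit vector $\xi\in P_+\C^N$. By Lemma~\ref{lem:count}, $\cD$ has at least $N/2$ eigenvalues in $(m,\lambda)$. Taking the infimum over such $\lambda$ proves \eqref{eq:binding}.\qed

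\section{Thin waveguide limit}\label{sec:thin}

Here $\omega=B_\eps$ with $\eps$ small, a prime denotes $\partial_s$, and norms without subscript are unweighted. The constants $c,C>0$ depend only on $n$, $N$ and $K$. We split off the lowest transverse modes as in \cite{BKO}, and we smooth the curvature as in \cite{KS}.

Proposition~\ref{prop:ball}(iii) gives $\Psi^*A\Psi=\rho A$. This leads to the form
\begin{equation}\label{eq:e}
\fe(f):=\|f'\|^2+2\rho\Re\langle f',Af\rangle=\int_\R\Big(|f'+\rho Af|^2-\frac{\rho^2}4|\kappa|^2|f|^2\Big)ds
\end{equation}
on $H^1(\R,\C^N)$. If $W$ is a unitary solution of $W'=\rho WA$, the map $f\mapsto Wf$ turns $\fe$ into the form of $H_\rho$.

If $\kappa$ is Lipschitz, let $\tilde\kappa:=\kappa$. Otherwise, let $\tilde\kappa(s)$ be the mean of $\kappa$ over $(s,s+\eps^{1/4})$. Define $\tilde h$ and $\tilde A$ from $\tilde\kappa$ as $h$ and $A$ were defined from $\kappa$, and put
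\[
\delta_\eps:=\eps+\eps\|\tilde\kappa'\|_{L^\infty}^2+\sup_{x\in\R}\int_x^{x+1}|\kappa-\tilde\kappa|^2.
\]
In the first case $\delta_\eps=\mathcal O(\eps)$. In the second case $|\tilde\kappa'|\leq2K\eps^{-1/4}$ and $\tilde\kappa\to\kappa$ in $L^2_{\rm loc}$, so $\delta_\eps\to0$ by \ref{A}. The Sobolev inequality on unit intervals gives
\begin{equation}\label{eq:sob}
\big\||\kappa-\tilde\kappa|f\big\|^2\leq C\delta_\eps\|f\|_{H^1}^2.
\end{equation}

\begin{prop}\label{prop:thin}
For small $\eps$, the following holds for all $m\geq0$.
\begin{enumerate}[label=(\roman*)]
\item If $\psi\in\mathfrak D$, $f:=\Psi^*\psi$ and $\psi_\perp:=\psi-\Psi f$, then
\[
\fq(\psi)\geq\fe(f)-C\delta_\eps\|f\|_{H^1}^2+c\eps^{-1}\|\psi_\perp\|^2.
\]
\item If $f\in H^1(\R,\C^N)$, then $\fq(\tilde h^{-1/2}\Psi f)\leq\fe(f)+C\delta_\eps\|f\|_{H^1}^2$.
\end{enumerate}
\end{prop}

\begin{proof}
(i) We use Proposition~\ref{prop:ball}(ii) with $\eps^{-2}$ weakened to $\eps^{-1}$. As $|h^{1/2}-1|\leq\eps K$,
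\[
\int_\R\tau(h^{1/2}\psi)\,ds\geq\frac g\eps\|(1-\Psi\Psi^*)h^{1/2}\psi\|^2\geq\frac g{2\eps}\|\psi_\perp\|^2-C\eps\|\psi\|^2.
\]
Up to an error $C\eps(\|\psi'\|^2+\|\psi\|^2)$, the first integral in \eqref{eq:q} is $\|\psi'\|^2+2\Re\langle\psi',A\psi\rangle$. After an integration by parts, this equals
\[
\fe(f)+\|\psi_\perp'\|^2+2\Re\langle\psi_\perp',(A-\tilde A)\Psi f\rangle+2\Re\langle\psi',A\psi_\perp\rangle-2\Re\langle\psi_\perp,(\tilde A\Psi f)'\rangle.
\]
The third term is bounded in modulus by $\frac12\|\psi_\perp'\|^2+\frac12\||\kappa-\tilde\kappa|f\|^2$. The sum of the last two is bounded in modulus by
\[
\frac g{4\eps}\|\psi_\perp\|^2+C\eps\big(\|\psi'\|^2+\|\tilde\kappa'\|_{L^\infty}^2\|f\|^2\big).
\]
We conclude with \eqref{eq:sob} and the identities $\|\psi\|^2=\|f\|^2+\|\psi_\perp\|^2$ and $\|\psi'\|^2=\|f'\|^2+\|\psi_\perp'\|^2$.

(ii) The function $\psi:=\tilde h^{-1/2}\Psi f$ belongs to $\mathfrak D$, and $\psi'=\tilde h^{-1/2}(\Psi f'+z\Psi f)$ with a scalar function $|z|\leq\eps|\tilde\kappa'|$. So the first integral in \eqref{eq:q} is at most $\fe(f)+C\delta_\eps\|f\|^2_{H^1}$. Next, $F:=(h/\tilde h)^{1/2}$ satisfies $|\nabla_tF|\leq C|\kappa-\tilde\kappa|$. Since $[\cT,F]=-i\alpha\cdot\nabla_tF$, we have, for each $s$,
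\[
\tau(F\Psi f)=\Re\,\tau(\Psi f,F^2\Psi f)+\big\||\nabla_tF|\Psi f\big\|^2.
\]
The first term vanishes by Proposition~\ref{prop:ball}(i), and \eqref{eq:sob} controls the integral of the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:thin}]
Let $z_0:=1+K^2$. Then $\fe(f)+z_0\|f\|^2\geq\frac12\|f\|_{H^1}^2$, and $\|\psi\|_h^2=(1+\mathcal O(\eps))\|\psi\|^2$. Proposition~\ref{prop:thin}(i) gives
\[
\fq(\psi)+z_0\|\psi\|_h^2\geq(1-C\delta_\eps)\big(\fe(f)+z_0\|f\|^2+z_0\|\psi_\perp\|^2\big).
\]
By \ref{A}, $\Sp_{\rm ess}(H_\rho)=[0,+\infty)$, so that $\mu_j(H_\rho\oplus0)=\mu_j(H_\rho)\leq0$. The min-max principle yields
\[
\mu_j(\cD^2)-\Lambda^2+z_0\geq(1-C\delta_\eps)\big(\mu_j(H_\rho)+z_0\big).
\]
Proposition~\ref{prop:thin}(ii) gives the opposite inequality with the factor $1+C\delta_\eps$. Since $0<\mu_j(H_\rho)+z_0\leq z_0$, the theorem follows.
\end{proof}

\section{Non-relativistic limit}\label{sec:mass}

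\begin{proof}[Proof of Theorem~\ref{thm:mass}]
On $H^1_0(\Omega,\C^N)\subset\dom\cD$ we have $\|\sD u\|=\|\nabla u\|$. So \eqref{eq:square} gives, for any cross-section,
\begin{equation}\label{eq:dirichlet}
\mu_j(\cD^2)-m^2\leq\mu_j(\cL).
\end{equation}

For the other bound, we use the identity $\|\sD\phi\|^2=\|\nabla\phi\|^2+\frac{n-1}{2\eps}\|\phi\|_\partial^2$, valid for $\phi\in\dom\cT$ on $B_\eps$ (see \cite{MOP}). We insert it in \eqref{eq:q}, together with \eqref{eq:square} and
\[
|\nabla_t(h^{1/2}\psi)|^2=h|\nabla_t\psi|^2-\tfrac12\kappa\cdot\nabla_t|\psi|^2+h^{-1}|A\psi|^2.
\]
The middle term integrates to a boundary term. Thus, for a constant $C_0$ and all $u\in\dom\cD$,
\[
\|\cD u\|^2-m^2\|u\|^2\geq R(u):=\|\nabla u\|^2+(m-C_0)\|u\|_\partial^2.
\]

Let $\chi_1=\cJ(k_1|t|)$ be the Robin ground state of $B_\eps$ with parameter $m-C_0$. Let $\chi_\infty=\cJ(k_\infty|t|)$, with $k_\infty=j_1/\eps$, be the Dirichlet ground state. The zero $j_1$ is simple, so $k_\infty-k_1$ and $\|\chi_1-\chi_\infty\|_{C^1}$ are $\mathcal O(1/m)$. Moreover, $0\leq\chi_\infty\leq\chi_1$.

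Write $u=\chi_1w$ in tubular coordinates, and let $v:=\chi_\infty w\in H^1_0(\Omega,\C^N)$. Hardy's inequality in $B_\eps$ gives $\|w\|\leq C\|\nabla v\|$. Applying Lemma~\ref{lem:gsr} to the components of $u$ and $v$ and comparing the results, we find
\[
\|\nabla v\|^2\leq R(u)+\frac Cm\|\nabla v\|^2,\qquad\|u\|^2\leq\|v\|^2+\frac Cm\|\nabla v\|^2.
\]
The map $u\mapsto v$ is linear and injective, so the min-max principle yields
\[
\mu_j(\cD^2)-m^2\geq\frac{(1-C/m)\,\mu_j(\cL)}{1+C\mu_j(\cL)/m}.
\]
By \ref{A} and Lemma~\ref{lem:gsr}, $\mu_j(\cL)\leq\inf\Sp_{\rm ess}(\cL)=k_\infty^2$, and the estimate follows.

As $j\to\infty$, the difference in the statement tends to $k_\infty^2-k^2$. By \eqref{eq:k}, this is of exact order $1/m$.
\end{proof}

\section{A bent waveguide without bound states}\label{sec:counter}

In this section $n=2$ and $N=4$. Until the last paragraph, $m=0$. We take
\begin{equation}\label{eq:bend}
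\kappa(s)=(\delta\sin s,0)\ \text{ for }s\in I:=(0,\pi),\qquad\kappa(s)=0\ \text{ otherwise}.
\end{equation}
Then $A=\kappa_1J$, where $J:=\frac12\alpha_1\alpha_0$. For a fixed $\omega$ and small $\delta$, the differential of $\Phi$ is uniformly close to the identity on the convex hull of $\Cyl$, so \ref{B} holds.

\subsection{A criterion on the cross-section}
For a unit vector $\zeta\in\ker(\cT^2-\Lambda^2)$, define
\[
\mathsf a(\zeta):=\inf_{\phi\in\dom\cT}\big(\tau(\phi)+\|\phi-t_1\zeta\|^2\big),\qquad
\mathsf b(\zeta):=\sup_{0\neq\phi\in\dom\cT}\frac{|\langle\phi,J\zeta\rangle|^2}{\tau(\phi)+\|\phi\|^2}.
\]
These quantities control a repulsive and an attractive effect of the bending, respectively.

\begin{lem}\label{lem:criterion}
Let $\omega$ satisfy \ref{C}, and assume that $\mathsf b(\zeta)<\frac4{9\pi^2}\mathsf a(\zeta)$ for every such $\zeta$. Then $\cD^2\geq\Lambda^2$ for all small $\delta>0$.
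\end{lem}

\begin{proof}
Otherwise, along a sequence $\delta\to0$, there are $\psi_\delta$ with $\fq(\psi_\delta)<0$. The contribution of $s\notin I$ to \eqref{eq:q} is non-negative, so that of $s\in I$ is negative. From now on we work on $I\times\omega$, with the normalization $\|\psi_\delta\|^2=\pi$. Put $\Theta_\delta:=h^{1/2}\psi_\delta$. By \eqref{eq:q},
\[
\|\psi_\delta'\|=\mathcal O(\delta),\qquad\|\Theta_\delta'\|=\mathcal O(\delta),\qquad\int_I\tau(\Theta_\delta)\,ds=\mathcal O(\delta^2).
\]
Let $\zeta_\delta$ be the mean over $I$ of the projection of $\Theta_\delta$ onto $\ker(\cT^2-\Lambda^2)$. By the Poincar\'e inequality on $I$ and the discreteness of $\Sp(\cT)$, the functions $\phi_\delta:=(\Theta_\delta-\zeta_\delta)/\delta$ are bounded in $H^1(I\times\omega)$. Also, $\tau(\Theta_\delta)=\delta^2\tau(\phi_\delta)$.

Along a subsequence, $\zeta_\delta$ converges to a unit vector $\zeta$ of the kernel, $\psi_\delta\to\zeta$ in $L^2$, and $\phi_\delta\rightharpoonup\phi$ in $H^1$. Differentiating $\psi_\delta=h^{-1/2}\Theta_\delta$, we get
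\[
\delta^{-1}\psi_\delta'\rightharpoonup w'\ \text{ in }L^2,\qquad w:=\phi+\tfrac12(\sin s)\,t_1\zeta.
\]
We divide \eqref{eq:q} by $\delta^2$ and use weak lower semicontinuity. Since $\Re\langle t_1\zeta,J\zeta\rangle=0$, an integration by parts in the cross term gives
\[
0\geq\int_I\Big(\|w'\|^2+\tau(\phi)-2\cos s\,\Re\langle\phi,J\zeta\rangle\Big)ds,
\]
where the norms are now those of $L^2(\omega)$.

Expand $\phi=\sum_{j\geq0}\phi_j\cos js$. On $I$ we have $\sin s=\frac2\pi-\frac4{3\pi}\cos2s-\cdots$, with no term in $\cos s$. The modes $j\neq1,2$ give non-negative contributions. Therefore
\begin{align*}
0&\geq\Big(\|\phi_1\|^2+\tau(\phi_1)-2\Re\langle\phi_1,J\zeta\rangle\Big)+\Big(4\big\|\phi_2-\tfrac2{3\pi}t_1\zeta\big\|^2+\tau(\phi_2)\Big)\\
&\geq-\mathsf b(\zeta)+\frac4{9\pi^2}\mathsf a(\zeta),
\end{align*}
which contradicts the assumption.
\end{proof}

\subsection{Thin rings}
From now on $\rho=2/\pi$, which is the value of \eqref{eq:rho} for a massless strip. By a \emph{loop} we mean a simple closed unit-speed curve $\mathbf c=(c_1,c_2)$ in $\R^2$, with $\mathbf c'=(\cos\vartheta,\sin\vartheta)$, such that $\vartheta$ is Lipschitz, increases by $2\pi$ over one period, and $|\vartheta'|$ equals a constant $K_0$ almost everywhere. Set
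\[
\Sigma(\vartheta):=(\cos\vartheta+i\rho\sin\vartheta)\,e^{-i\rho\vartheta}.
\]
If the loop has length $\ell$ and $\overline{c_1}$ is the mean of $c_1$, define
\[
Z(\mathbf c):=\max_{0\leq x\leq\ell}\Big|\int_0^x\Sigma(\vartheta(\sigma))\,d\sigma\Big|,\qquad
\Var(\mathbf c):=\frac1\ell\int_0^\ell|c_1-\overline{c_1}|^2\,d\sigma.
\]

\begin{lem}\label{lem:ring}
Fix a loop $\mathbf c$ of length $2\pi$, and let $\omega$ be its tubular neighbourhood of radius $r$. For small $r$, $\omega$ is a $C^{1,1}$ domain satisfying \ref{C}. As $r\to0$, uniformly in $\zeta$,
\[
\mathsf a(\zeta)\geq\tfrac13\Var(\mathbf c)-o(1),\qquad\mathsf b(\zeta)\leq C_1Z(\mathbf c)^2+o(1),
\]
where $C_1$ is an absolute constant.
\end{lem}

\begin{proof}
\textbf{Step 1.} For small $r$, the ring $\omega$ is a closed strip of half-width $r$, bounded by two $C^{1,1}$ parallel curves. The operator $\cT$ is the Dirac operator of this strip, with $(\alpha_1,\alpha_2)$ in the role of $(\alpha_0,\alpha_1)$. Put $S:=\alpha_2\alpha_1$, so that $S^*=-S$ and $S^2=-1$. The rotation in Proposition~\ref{prop:equiv} is then $U=e^{\vartheta S/2}$. It changes sign after one period, so the straightened spinors are antiperiodic. With Fourier series in place of the Fourier transform, the proofs of self-adjointness and of Propositions~\ref{prop:equiv} and~\ref{prop:thin} are unchanged. In particular, \ref{C} holds. Below, $\Psi$ and $\fe$ refer to this closed strip. For smooth loops, this effective form was found in \cite{Ker}.

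\smallskip
\noindent\textbf{Step 2.} Let $\varpi:=(\rho-1)/2$ and $V:=e^{(\varpi\sigma-\rho\vartheta/2)S}$. This matrix is antiperiodic, so antiperiodic functions can be written $f=VG$ with $G$ periodic. Put $E_0:=\varpi^2-\rho^2K_0^2/4$. For integers $j$ we have $j^2\pm2\varpi j\geq\rho j^2$. Hence \eqref{eq:e} gives
\[
\fe(VG)-E_0\|G\|^2=\|G'+\varpi SG\|^2-\varpi^2\|G\|^2\geq\rho\|G'\|^2,
\]
with equality for constant $G$. Proposition~\ref{prop:thin}(ii) thus yields $\Lambda^2\leq(\frac\pi{4r})^2+E_0+o(1)$.

Write $\phi\in\dom\cT$ in tubular coordinates as $U(\Psi VG+\phi_\perp)$, with $\Psi^*\phi_\perp=0$. Since $\rho>\frac12$, Proposition~\ref{prop:thin}(i) gives
\begin{equation}\label{eq:ring}
\tfrac12\|G'\|^2+cr^{-1}\|\phi_\perp\|^2\leq\tau(\phi)+o(1)\|\phi\|^2.
\end{equation}
In particular, $\zeta=U\Psi V\xi+o(1)$ in $L^2$, for a constant vector $\xi$ with $2\pi|\xi|^2=1$.

\smallskip
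\noindent\textbf{Step 3.} In the infimum defining $\mathsf a(\zeta)$ we may assume $\|\phi\|\leq2\|t_1\zeta\|$, by comparison with $\phi=0$. On $\omega$ we have $t_1=c_1(\sigma)+\mathcal O(r)$. By \eqref{eq:ring},
\[
\tau(\phi)+\|\phi-t_1\zeta\|^2\geq\tfrac12\|G'\|^2+\|G-c_1\xi\|^2-o(1)\geq\tfrac13\Var(\mathbf c)-o(1).
\]
For the last inequality, apply $\frac12|x|^2+|x-x_0|^2\geq\frac13|x_0|^2$ to each non-constant Fourier mode.

\smallskip
\noindent\textbf{Step 4.} The matrices $J$ and $S$ anticommute, so $U^*JU=J(\cos\vartheta+S\sin\vartheta)$. The normal matrix $\alpha_2$ commutes with $J$ and anticommutes with $JS$. By Proposition~\ref{prop:ball}(iii), $\Psi^*J\Psi=J$ and $\Psi^*JS\Psi=\rho JS$. Consequently,
\[
V^*\Psi^*U^*JU\Psi V=J(\cos\vartheta+\rho S\sin\vartheta)V^2=Je^{2\varpi\sigma S}\,\Sigma_S(\vartheta),
\]
where $\Sigma_S$ is $\Sigma$ with $i$ replaced by $S$.

If $\tau(\phi)+\|\phi\|^2=1$, then \eqref{eq:ring} gives $\|G\|_{H^1}\leq2$ and $\|\phi_\perp\|=o(1)$. Therefore
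\[
\langle\phi,J\zeta\rangle=\int_0^{2\pi}\big\langle e^{-2\varpi\sigma S}J^*G,\Sigma_S(\vartheta)\xi\big\rangle\,d\sigma+o(1).
\]
The matrix $\int_0^x\Sigma_S(\vartheta)\,d\sigma$ has norm at most $Z(\mathbf c)$. An integration by parts bounds the last integral by an absolute constant times $Z(\mathbf c)$.
\end{proof}

\subsection{Construction of the loop}
We need a loop which travels far in the direction $t_1$ while $\Sigma(\vartheta)$ averages to zero.

\begin{lem}\label{lem:loop}
There are loops of length $2\pi$ for which $Z(\mathbf c)^2/\Var(\mathbf c)$ is arbitrarily small.
\end{lem}

\begin{proof}
The ratio is invariant under dilations, so we may ignore the length.

\smallskip
\noindent\textbf{Step 1.} Consider the simple polygonal arc with successive vertices
\[
(0,0),\ (5,0),\ (5,2),\ (3,2),\ (3,1),\ (1,1),\ (1,3),\ (6,3),\ (6,0),\ (7,0).
\]
Along its sides, $\vartheta$ takes the values $0,\frac\pi2,\pi,\frac{3\pi}2,\pi,\frac\pi2,0,-\frac\pi2,0$. In the side from $(3,2)$ to $(3,1)$, insert $q$ disjoint rectangular teeth reaching the line $t_1=4$. The arc stays simple. Each tooth adds a unit segment with $\vartheta=2\pi$ and a unit segment with $\vartheta=\pi$. So it changes $\Re\int\Sigma(\vartheta)$ by
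\[
\Re\big(\Sigma(2\pi)+\Sigma(\pi)\big)=\cos4-\cos2=-2\sin3\,\sin1<0.
\]
Fix $q$ such that $\Re\int\Sigma(\vartheta)<0$, and round off the corners so that this remains true.

Continue the arc by a translate of its mirror image in the horizontal axis. As $\Sigma(-\vartheta)=\overline{\Sigma(\vartheta)}$, the integral becomes real and negative. As $\Sigma(0)=1$, adding a horizontal segment of suitable length makes it zero. Call the resulting arc a \emph{cell}. It lies in $\{|t_2|\leq3\}$, between the vertical lines through its endpoints. Near both ends it runs along the horizontal axis with $\vartheta=0$.

\smallskip
\noindent\textbf{Step 2.} Join $p$ cells, and continue with a half-circle of radius $4$ turning left. Close the curve with a copy of all this, rotated by $\pi$. We obtain a simple closed curve, of some length $\ell$, whose angle $\vartheta$ is Lipschitz and satisfies
\begin{equation}\label{eq:sym}
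\vartheta(\sigma+\ell/2)=\vartheta(\sigma)+\pi.
\end{equation}
Since $\Sigma(\vartheta+\pi)=-e^{-2i}\Sigma(\vartheta)$, the integral of $\Sigma(\vartheta)$ vanishes over each of the $2p$ cells. Hence $Z$ stays bounded as $p\to\infty$, whereas $\Var\to\infty$.

\smallskip
\noindent\textbf{Step 3.} Fix $p$ and $K_0>\|\vartheta'\|_{L^\infty}$. On each interval of a fine partition of $[0,\ell/2]$, replace $\vartheta$ by the function with the same values at the endpoints whose slope is first $K_0$ and then $-K_0$. Extend it by \eqref{eq:sym}, which guarantees that the new curve is closed. As the mesh tends to zero, the new angle converges uniformly to the old one. The new curve is therefore eventually simple, hence a loop, and its $Z$ and $\Var$ converge to those of Step~2.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:counter}}
By Lemma~\ref{lem:loop}, there is a loop of length $2\pi$ with $C_1Z(\mathbf c)^2<\frac4{27\pi^2}\Var(\mathbf c)$. By Lemma~\ref{lem:ring}, a sufficiently thin ring $\omega$ around it satisfies the assumptions of Lemma~\ref{lem:criterion}. Fix this ring, and then a small $\delta>0$ in \eqref{eq:bend}. For $m=0$ we get $\cD^2\geq\Lambda^2$, so the discrete spectrum is empty by Theorem~\ref{thm:ess}.

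For large masses we use the argument of \cite{GJ,CDFK}. Let $\chi_*$ be the normalized Dirichlet ground state of $\omega$, with eigenvalue $k_*^2$. Apply Lemma~\ref{lem:gsr} to $w=e^{-x^2\dist(s,I)}+x\,t\cdot\kappa(s)$, with $x>0$ small. After an integration by parts in $t$, its right-hand side equals $-x\|\kappa\|_{L^2}^2+\mathcal O(x^2)$. Thus $\mu_1(\cL)<k_*^2$. By \eqref{eq:dirichlet} and \eqref{eq:monotone},
\[
\mu_1(\cD^2)-m^2\leq\mu_1(\cL)<\Lambda^2-m^2
\]
for all large $m$. For these masses $\cD$ has a discrete eigenvalue.\qed

\begin{thebibliography}{99}

\bibitem{ABLO} P.~R.~S. Antunes, R.~D. Benguria, V.~Lotoreichik and T.~Ourmi\`eres-Bonafos, \emph{A variational formulation for Dirac operators in bounded domains. Applications to spectral geometric inequalities}, Comm. Math. Phys. \textbf{386} (2021), 781--818.

\bibitem{ALTR} N.~Arrizabalaga, L.~Le Treust and N.~Raymond, \emph{On the MIT bag model in the non-relativistic limit}, Comm. Math. Phys. \textbf{354} (2017), 641--669.

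\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Guide to elliptic boundary value problems for Dirac-type operators}, Arbeitstagung Bonn 2013, Progr. Math. \textbf{319}, Birkh\"auser, 2016.

\bibitem{BBKO} W.~Borrelli, P.~Briet, D.~Krej\v{c}i\v{r}\'ik and T.~Ourmi\`eres-Bonafos, \emph{Spectral properties of relativistic quantum waveguides}, Ann. Henri Poincar\'e \textbf{23} (2022), 4069--4114; arXiv:2101.04009.

\bibitem{BKO} W.~Borrelli, N.~Kerraoui and T.~Ourmi\`eres-Bonafos, \emph{Spectral asymptotics for two-dimensional Dirac operators in thin waveguides}, arXiv:2207.08700.

\bibitem{CDFK} B.~Chenaud, P.~Duclos, P.~Freitas and D.~Krej\v{c}i\v{r}\'ik, \emph{Geometrically induced discrete spectrum in curved tubes}, Differential Geom. Appl. \textbf{23} (2005), 95--105.

\bibitem{DES} J.~Dolbeault, M.~J. Esteban and \'E.~S\'er\'e, \emph{On the eigenvalues of operators with gaps. Application to Dirac operators}, J. Funct. Anal. \textbf{174} (2000), 208--226.

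\bibitem{DE} P.~Duclos and P.~Exner, \emph{Curvature-induced bound states in quantum waveguides in two and three dimensions}, Rev. Math. Phys. \textbf{7} (1995), 73--102.

\bibitem{Dur} J.~Duran, \emph{Eigenvalue bounds for quantum dot Dirac operators}, arXiv:2605.30228.

\bibitem{DMS} J.~Duran, A.~Mas and T.~Sanz-Perela, \emph{A connection between quantum dot Dirac operators and $\overline\partial$-Robin Laplacians in the context of shape optimization problems}, J. Funct. Anal. \textbf{290} (2026), 111398.

\bibitem{EH} P.~Exner and M.~Holzmann, \emph{Dirac operator spectrum in tubes and layers with a zigzag type boundary}, arXiv:2112.08109.

\bibitem{ES} P.~Exner and P.~\v{S}eba, \emph{Bound states in curved quantum waveguides}, J. Math. Phys. \textbf{30} (1989), 2574--2580.

\bibitem{GJ} J.~Goldstone and R.~L. Jaffe, \emph{Bound states in twisting tubes}, Phys. Rev. B \textbf{45} (1992), 14100--14107.

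\bibitem{Jil} M.~J\'ilek, \emph{Quantum waveguide with Robin boundary conditions}, thesis, Czech Technical University in Prague, 2006.

\bibitem{Ker} N.~Kerraoui, \emph{Spectrum of the Dirac operator in shrinking tubes}, arXiv:2303.05814.

\bibitem{KS} D.~Krej\v{c}i\v{r}\'ik and H.~\v{S}ediv\'akov\'a, \emph{The effective Hamiltonian in curved quantum waveguides under mild regularity assumptions}, Rev. Math. Phys. \textbf{24} (2012), 1250018.

\bibitem{LOR} L.~Le Treust, T.~Ourmi\`eres-Bonafos and N.~Raymond, \emph{Dirac bag model on thin domains: a microlocal viewpoint}, arXiv:2409.20022.

\bibitem{MOP} A.~Moroianu, T.~Ourmi\`eres-Bonafos and K.~Pankrashkin, \emph{Dirac operators on hypersurfaces as large mass limits}, Comm. Math. Phys. \textbf{374} (2020), 1963--2013.

\bibitem{Sim} B.~Simon, \emph{A canonical decomposition for quadratic forms with applications to monotone convergence theorems}, J. Funct. Anal. \textbf{28} (1978), 377--385.

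\end{thebibliography}

\end{document}
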